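\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\ot}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}
\newcommand{\ve}{\varepsilon}
\newcommand{\MP}{\mathcal{MP}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Classification of bicrossed products]
{A short proof of the classification of bicrossed products of Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agore, Bontea and Militaru showed that the Hopf algebras which
factorize through two given Hopf algebras $A$ and $H$ are classified,
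up to isomorphisms stabilizing $A$, by a pointed set
$\mathcal H^2(A,H)$. We give a short proof of this theorem in its
original generality. The compatibility conditions defining
$\mathcal H^2(A,H)$ are read off as the coordinates of two identities
between coalgebra maps, and invertibility is decided by a one-line
factorization. As an application, the bicrossed products
$H_4\bowtie k[G]$, for any group $G$, are classified by the
$\Aut(G)$-orbits of squares of characters. For $G=C_n$ this recovers
the classification of the quantum groups $H_{4n,\omega}$ and their
automorphism groups, with no parity distinction and without
Dirichlet's theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Our purpose is to give a direct proof of the main theorem of
\cite{ABM}, which answers the following question.

\smallskip
\textbf{The classification problem.} \emph{Fix Hopf algebras $A$ and
$H$. When are two Hopf algebras that factorize through $A$ and $H$
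isomorphic by a map which is the identity on $A$?}
\smallskip

The problem comes from group theory, where exact factorizations are
encoded by matched pairs \cite{Tak}. Majid \cite{Maj1,Maj2} obtained
the corresponding description for Hopf algebras, so that the objects
to be compared are the bicrossed products $A\bowtie H$. Isomorphisms
that stabilize both $A$ and the quotient coalgebra $H$ were treated by
Agore and Militaru \cite{AM1}. The problem as stated above was solved
by Agore, Bontea and Militaru \cite[Theorems 3.5 and 3.8]{ABM}; we
follow the numbering of the arXiv version. Their approach has since
been applied to Sweedler, Taft and Radford algebras
\cite{Ago,AN,Bon,Xio}.

The only proof known to us is the original one. It first parametrizes
the morphisms between two arbitrary bicrossed products by four maps
subject to eight equations, and then specializes. To recognize the
isomorphisms, it constructs an inverse using the group of cocentral
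maps and the identity $S^2\circ r=r$. For the converse it applies the
parametrization again, to the inverse morphism.

Three observations make these steps unnecessary. First, a morphism
stabilizing $A$ is left $A$-linear, so only two maps and two
multiplicativity identities are involved. Second, both sides of each
identity are coalgebra maps into a tensor product, and such maps are
determined by their two coordinates. Taking coordinates is therefore
reversible: one small table proves necessity and sufficiency at once.
Third, the morphism is the composite of a map $\Id_A\ot v$ and a map
that is always bijective.

The tools are standard. Lemma~\ref{le:coord} is dual to the universal
property of the tensor product of algebras, and we include its proof.
It occurs as \cite[Lemma 2.1]{ABM}, where it serves to parametrize the
unknown maps; here we apply it to the equations as well. Keilberg and
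Schauenburg \cite{KS} use the same principle in their matrix calculus
for tensor products of Hopf algebras. Testing multiplicativity on the
factors and then applying the two counits is also the method of
\cite{ABM}. The map $\theta_r$ below is the usual gauge transformation
of crossed products \cite{Doi}, and it appears with its inverse in
\cite{AM2}. Our contribution is the shorter route through these tools.

Section~\ref{se:prel} fixes notation. The morphisms stabilizing $A$
are determined in Section~\ref{se:morf}, and the classification
theorem is deduced in Section~\ref{se:clas}. These two sections contain
the whole proof. Section~\ref{se:ex} revisits the main example of
\cite{ABM}, with the cyclic group replaced by an arbitrary one.

\section{Preliminaries}\label{se:prel}

We work over a field $k$ and write $\Delta(c)=c_{(1)}\ot c_{(2)}$. A
map is \emph{unitary} if it sends $1$ to $1$. If $C$ is a coalgebra and
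$A$ a Hopf algebra, then $\Hom(C,A)$ is an algebra under convolution
$*$. Every coalgebra map $r:C\to A$ is invertible in this algebra, with
inverse $S_A\circ r$. Morphisms of Hopf algebras are bialgebra maps.

\subsection*{Bicrossed products}
A \emph{matched pair} between Hopf algebras $A$ and $H$ consists of a
left action $\tr:H\ot A\to A$ and a right action $\tl:H\ot A\to H$,
both coalgebra maps, such that for $a,b\in A$ and $h,l\in H$:
\begin{gather*}
h\tr 1=\ve(h)1,\qquad
h\tr(ab)=(h_{(1)}\tr a_{(1)})\bigl((h_{(2)}\tl a_{(2)})\tr b\bigr),\\
1\tl a=\ve(a)1,\qquad
(hl)\tl a=\bigl(h\tl(l_{(1)}\tr a_{(1)})\bigr)(l_{(2)}\tl a_{(2)}),\\
h_{(1)}\tl a_{(1)}\ot h_{(2)}\tr a_{(2)}
=h_{(2)}\tl a_{(2)}\ot h_{(1)}\tr a_{(1)}.
\end{gather*}
Its \emph{bicrossed product} $E=A\bowtie H$ is a Hopf algebra whose
underlying coalgebra is $A\ot H$ \cite[Theorem 7.2.2]{Maj2}. It
contains $A=A\ot1$ and $H=1\ot H$ as Hopf subalgebras, and its product
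is determined by
\begin{equation}\label{eq:prod}
ah=a\ot h,\qquad ha=(h_{(1)}\tr a_{(1)})(h_{(2)}\tl a_{(2)}).
\end{equation}

A Hopf algebra $E$ \emph{factorizes} through $A$ and $H$ if it contains
them as Hopf subalgebras and the multiplication $A\ot H\to E$ is
bijective. By Majid's theorem \cite[Theorem 7.2.3]{Maj2}, this
bijection is then a Hopf algebra isomorphism $A\bowtie H\to E$ for a
suitable matched pair. We use this only to restate results on
bicrossed products in terms of factorizations.

On $E=A\bowtie H$ we have the unitary coalgebra maps
\[
\pi=\Id\ot\ve:E\to A,\qquad \rho=\ve\ot\Id:E\to H.
\]
The \emph{coordinates} of a map $f$ with values in $E$ are $\pi f$ and
$\rho f$. From \eqref{eq:prod} we get, for $a,b\in A$ and $h,l\in H$,
\begin{equation}\label{eq:word}
\pi(ahbl)=\ve(l)\,a(h\tr b),\qquad \rho(ahbl)=\ve(a)\,(h\tl b)l.
\end{equation}
Primes will refer to a second bicrossed product $E'=A\bowtie'H'$. A
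morphism $E\to E'$ \emph{stabilizes} $A$ if it is the identity on $A$.

\section{The morphisms that stabilize a factor}\label{se:morf}

\begin{lemma}\label{le:coord}
Let $C$ be a coalgebra. Taking coordinates is a bijection from the
coalgebra maps $f:C\to A\ot H$ to the pairs of coalgebra maps
$r:C\to A$, $v:C\to H$ such that
\[
r(c_{(1)})\ot v(c_{(2)})=r(c_{(2)})\ot v(c_{(1)})\qquad(c\in C).
\]
The common value of the two sides is $f(c)$. In particular, two
coalgebra maps $C\to A\ot H$ are equal if and only if their coordinates
are equal.
\end{lemma}

\begin{proof}
Every $z\in A\ot H$ satisfies
$z=\pi(z_{(1)})\ot\rho(z_{(2)})=\pi(z_{(2)})\ot\rho(z_{(1)})$. Taking
$z=f(c)$ gives both the symmetry condition and the formula for $f$.
Conversely, given $(r,v)$, the map $f=(r\ot v)\Delta$ preserves the
counit and has coordinates $r$ and $v$. The symmetry condition turns
$\Delta f(c)=r(c_{(1)})\ot v(c_{(3)})\ot r(c_{(2)})\ot v(c_{(4)})$ into
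$f(c_{(1)})\ot f(c_{(2)})$.
\end{proof}

\begin{theorem}\label{th:morf}
Let $E=A\bowtie H$ and $E'=A\bowtie'H'$ be bicrossed products. The
formula
\begin{equation}\label{eq:psi}
\psi(ah)=a\,r(h_{(1)})\,v(h_{(2)})
\end{equation}
gives a bijection between the Hopf algebra morphisms $\psi:E\to E'$
stabilizing $A$ and the pairs of unitary coalgebra maps $r:H\to A$,
$v:H\to H'$ such that, for all $a\in A$ and $h,l\in H$,
\begin{align}
r(h_{(1)})\ot v(h_{(2)})&=r(h_{(2)})\ot v(h_{(1)}),\label{eq:0}\\
r(hl)&=r(h_{(1)})\bigl(v(h_{(2)})\tr' r(l)\bigr),\label{eq:1}\\
v(hl)&=\bigl(v(h)\tl' r(l_{(1)})\bigr)v(l_{(2)}),\label{eq:2}\\
h\tr a&=r(h_{(1)})\bigl(v(h_{(2)})\tr' a_{(1)}\bigr)\,
 (S_A\circ r)(h_{(3)}\tl a_{(2)}),\label{eq:3}\\
v(h\tl a)&=v(h)\tl' a.\label{eq:4}
\end{align}
The morphism $\psi$ is bijective if and only if $v$ is bijective.
\end{theorem}

\begin{proof}
A morphism stabilizing $A$ is the same as a left $A$-linear unitary
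coalgebra map that is multiplicative. The left $A$-linear unitary
coalgebra maps $E\to E'$ are the maps $ah\mapsto a\,j(h)$ with
$j:H\to E'$ a unitary coalgebra map. By Lemma~\ref{le:coord}, they
correspond through \eqref{eq:psi} to the pairs of unitary coalgebra
maps $(r,v)$ satisfying \eqref{eq:0}.

Such a map $\psi$ is multiplicative if and only if
\begin{equation}\label{eq:mult}
\psi(hl)=\psi(h)\psi(l),\qquad \psi(ha)=\psi(h)a
\qquad(h,l\in H,\ a\in A).
\end{equation}
Indeed, by left $A$-linearity these identities remain true with any
$z\in E$ in place of $h$, and then
$\psi(zal)=\psi(z)\,a\,\psi(l)=\psi(z)\psi(al)$.

The multiplication of a bialgebra is a coalgebra map. Hence each side
of each identity in \eqref{eq:mult} is a coalgebra map from $H\ot H$ or
$H\ot A$ to $E'$. By Lemma~\ref{le:coord}, the identities hold
\emph{if and only if} they hold in coordinates. Formulas
\eqref{eq:prod}--\eqref{eq:psi} give these coordinates:
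\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
 & \pi' & \rho'\\ \hline
\psi(hl) & r(hl) & v(hl)\\
\psi(h)\psi(l) & r(h_{(1)})\bigl(v(h_{(2)})\tr' r(l)\bigr)
 & \bigl(v(h)\tl' r(l_{(1)})\bigr)v(l_{(2)})\\ \hline
\psi(ha) & (h_{(1)}\tr a_{(1)})\,r(h_{(2)}\tl a_{(2)}) & v(h\tl a)\\
\psi(h)a & r(h_{(1)})\bigl(v(h_{(2)})\tr' a\bigr) & v(h)\tl' a
\end{array}
\]
The upper boxes are \eqref{eq:1} and \eqref{eq:2}, and the lower right
box is \eqref{eq:4}. The lower left box becomes \eqref{eq:3} when we
convolve it on the right with $S_A\circ r\circ\tl$, the inverse of the
coalgebra map $r\circ\tl:H\ot A\to A$.

Finally,
\[
\psi=(\Id_A\ot v)\circ\theta_r,\qquad\text{where}\quad
\theta_r(a\ot h)=a\,r(h_{(1)})\ot h_{(2)}.
\]
Since $r$ and $S_A\circ r$ are convolution inverses, $\theta_r$ is
bijective with inverse $\theta_{S_A\circ r}$. Thus $\psi$ is bijective
exactly when $\Id_A\ot v$ is, that is, exactly when $v$ is.
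\end{proof}

\section{The classification theorem}\label{se:clas}

Let $\MP(A,H)$ be the category whose objects are the matched pairs
$(\tr,\tl)$ between $A$ and $H$, and whose arrows are the Hopf algebra
morphisms between their bicrossed products that stabilize $A$. A
coalgebra map $r:H\to A$ is \emph{cocentral} if
$r(h_{(1)})\ot h_{(2)}=r(h_{(2)})\ot h_{(1)}$ for all $h\in H$. The
following relation was introduced in \cite[Definition 3.6]{ABM}.

\begin{definition}
We write $(\tr,\tl)\approx(\tr',\tl')$, and call the two matched pairs
\emph{cohomologous}, if there are a unitary cocentral map $r:H\to A$
and a unitary coalgebra automorphism $v$ of $H$ which satisfy
\eqref{eq:1}, \eqref{eq:2} and, for all $h\in H$ and $a\in A$,
\begin{align}
h\tl a&=v^{-1}\bigl(v(h)\tl' a\bigr),\label{eq:5}\\
h\tr a&=r(h_{(1)})\bigl(v(h_{(2)})\tr' a_{(1)}\bigr)\,
(S_A\circ r\circ v^{-1})\bigl(v(h_{(3)})\tl' a_{(2)}\bigr).\label{eq:6}
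\end{align}
\end{definition}

\begin{theorem}[Agore--Bontea--Militaru]\label{th:clas}
Let $A$ and $H$ be arbitrary Hopf algebras. Two matched pairs are
cohomologous if and only if they are isomorphic in $\MP(A,H)$.
Consequently $\approx$ is an equivalence relation, and the set
\[
\mathcal H^2(A,H)=\MP(A,H)/\!\approx,
\]
pointed by the class of the trivial actions, is in bijection with the
objects of a skeleton of $\MP(A,H)$. It classifies the Hopf algebras
that factorize through $A$ and $H$, up to isomorphisms stabilizing $A$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:morf}, the isomorphisms $(\tr,\tl)\to(\tr',\tl')$
correspond to the pairs $(r,v)$ satisfying \eqref{eq:0}--\eqref{eq:4}
with $v$ bijective. For bijective $v$, applying $\Id\ot v^{-1}$ shows
that \eqref{eq:0} says that $r$ is cocentral. Moreover \eqref{eq:4} is
\eqref{eq:5}, and substituting \eqref{eq:5} into \eqref{eq:3} gives
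\eqref{eq:6}. So $\approx$ is the relation of being isomorphic. The
last sentence follows from Majid's theorem.
\end{proof}

\section{Examples}\label{se:ex}

In this section $\operatorname{char}k\ne2$ and $G$ is any group.
Sweedler's Hopf algebra $H_4$ has basis $1,g,x,gx$, with
\[
g^2=1,\quad x^2=0,\quad xg=-gx,\qquad
\Delta(g)=g\ot g,\quad \Delta(x)=x\ot1+g\ot x.
\]
Its group-like elements are $1$ and $g$. For $\lambda\in k^*$, let
$\sigma_\lambda$ be the Hopf automorphism $g\mapsto g$,
$x\mapsto\lambda x$. Note that $\sigma_{-1}$ is conjugation by $g$.
Each character $\chi:G\to k^*$ makes $G$ act on $H_4$ by Hopf
automorphisms, and so gives a matched pair
\begin{equation}\label{eq:chi}
c\tr a=\sigma_{\chi(c)}(a),\qquad c\tl a=\ve(a)c
\qquad(c\in G,\ a\in H_4).
\end{equation}
We denote its bicrossed product by $E_\chi$.

The case $G=C_n$ is the example of \cite{ABM}. Agore \cite{Ago}
extended it to Taft algebras. Agore and N\u ast\u asescu \cite{AN}
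showed that, for Taft algebras and groups generated by elements of
finite order, only smash products occur, and they studied the
isomorphisms between them. In these papers the matched pairs and the
isomorphisms are found by separate computations. The next lemma yields
both. Its use of a symmetry condition evaluated at $x$ is adapted from
the proof of \cite[Theorem 4.7]{ABM}.

\begin{lemma}\label{le:rigid}
Let $E$ be any bicrossed product $H_4\bowtie k[G]$. Every injective
Hopf algebra map $f:H_4\to E$ takes values in $H_4$ and equals some
$\sigma_\lambda$.
\end{lemma}

\begin{proof}
Put $\gamma=f(g)$ and $y=f(x)$. Since $k[G]$ is cocommutative,
$\rho(z_{(1)})\ot z_{(2)}=\rho(z_{(2)})\ot z_{(1)}$ for all $z\in E$.
For $z=y$ this reads
\[
(\rho(\gamma)-1)\ot y=\rho(y)\ot(\gamma-1).
\]
As $y$ and $\gamma-1$ are linearly independent, $\rho(\gamma)=1$ and
$\rho(y)=0$. The formula $z=\pi(z_{(1)})\rho(z_{(2)})$ now gives
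$\gamma=\pi(\gamma)$ and $y=\pi(y)$, so both elements lie in $H_4$. The
group-like $\gamma\ne1$ must be $g$. Since $y$ anticommutes with $g$,
we have $y=\lambda x+\mu gx$. Finally $\Delta(y)=y\ot1+g\ot y$ forces
$\mu=0$, and $\lambda\neq0$ by injectivity.
\end{proof}

\begin{theorem}\label{th:H4}
\begin{enumerate}
\item Every matched pair between $H_4$ and $k[G]$ has the form
\eqref{eq:chi} for a unique character $\chi$.
\item $E_\chi\cong E_{\chi'}$ as Hopf algebras if and only if
$\chi^2=(\chi'\circ v)^2$ for some $v\in\Aut(G)$. The isomorphism can
then be chosen to stabilize $H_4$.
\item $\Aut_{\rm Hopf}(E_\chi)\cong
k^*\times\{v\in\Aut(G)\mid \chi^2\circ v=\chi^2\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $c\in G$, apply Lemma~\ref{le:rigid} to $a\mapsto cac^{-1}$.
We obtain $ca=\sigma_{\chi(c)}(a)c$ for a unique $\chi(c)\in k^*$, and
$\chi$ is multiplicative because conjugation is an action. Taking
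coordinates gives \eqref{eq:chi}.

(2) The map $\sigma_\lambda\ot\Id$ is a Hopf automorphism of $E_\chi$.
By Lemma~\ref{le:rigid}, every isomorphism $E_\chi\to E_{\chi'}$ is
therefore uniquely of the form $\psi\circ(\sigma_\lambda\ot\Id)$, with
$\psi$ an isomorphism stabilizing $H_4$. In Theorem~\ref{th:morf}, such
a $\psi$ corresponds to a map $r:G\to\{1,g\}$ and a permutation $v$ of
$G$. Conditions \eqref{eq:0} and \eqref{eq:4} are automatic, while
\eqref{eq:1} and \eqref{eq:2} say that $r$ and $v$ are group
homomorphisms. Condition \eqref{eq:3} reads
$\sigma_{\chi(c)}(a)=r(c)\,\sigma_{\chi'(v(c))}(a)\,r(c)^{-1}$. If we
identify $\{1,g\}$ with $\{1,-1\}$, this is
\[
\chi=r\cdot(\chi'\circ v).
\]
Given $v\in\Aut(G)$, there is at most one such $r$, and there is one
exactly when $\chi^2=(\chi'\circ v)^2$.

(3) By the proof of (2), the automorphisms $\varphi$ of $E_\chi$
correspond bijectively to the pairs $(\lambda,v)$ in the stated group.
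The pair is characterized by $\varphi|_{H_4}=\sigma_\lambda$ and
$\rho\varphi=v\rho$, so the bijection respects composition.
\end{proof}

Now let $G=C_n=\langle c\rangle$. A character is given by the $n$-th
root of unity $\omega=\chi(c)$, and $E_\chi$ is the Hopf algebra
$H_{4n,\omega}$ of \cite{ABM}. It is obtained from $H_4$ by adjoining a
group-like $c$ with $c^n=1$, $cg=gc$ and $cx=\omega xc$. Let $\xi$
generate the group of $n$-th roots of unity in $k$, and let $\nu$ be
its order. The following corollary contains
\cite[Theorems 4.7 and 4.10, Corollary 4.12]{ABM}.

\begin{corollary}
The Hopf algebras that factorize through $H_4$ and $k[C_n]$ are, up to
isomorphism, the $H_{4n,\omega}$. The following are equivalent:
\begin{enumerate}
\item $H_{4n,\omega}\cong H_{4n,\omega'}$;
\item $\omega^2=(\omega')^{2s}$ for some $s$ prime to $n$;
\item $\omega^2$ and $(\omega')^2$ have the same order.
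\end{enumerate}
Each isomorphism type is represented by exactly one $H_{4n,\xi^d}$ with
$d$ a positive divisor of $\nu/\gcd(2,\nu)$. Moreover,
\[
\Aut_{\rm Hopf}(H_{4n,\omega})\cong
k^*\times\{s\in(\mathbb Z/n\mathbb Z)^\times\mid\omega^{2s}=\omega^2\}.
\]
\end{corollary}

\begin{proof}
Theorem~\ref{th:H4}, together with Majid's theorem, gives the first
assertion, the last one, and (1)$\Leftrightarrow$(2). Clearly (2)
implies (3). If both squares have order $m$, then
$\omega^2=(\omega')^{2t}$ for some $t\geq1$ prime to $m$. Let $q$ be the
product of the primes that divide $n$ but not $t$. Each prime divisor
of $n$ divides exactly one of $t$ and $mq$, so $s=t+mq$ satisfies (2).
Finally, the squares $\omega^2$ form a cyclic group of order
$N=\nu/\gcd(2,\nu)$ generated by $\xi^2$, and $\xi^{2d}$ has order
$N/d$ when $d\mid N$.
\end{proof}

\section{Conclusions and outlook}

Sections~\ref{se:morf} and \ref{se:clas} use only the antipode of $A$,
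and only to invert coalgebra maps under convolution. The same proofs
therefore apply, with bialgebra morphisms, when $H$ and $H'$ are merely
bialgebras. They also work over a commutative base ring. The field was
used only to pass from the bijectivity of $\Id_A\ot v$ to that of $v$,
and this holds in general because $v$ is a retract of $\Id_A\ot v$,
through the unit and counit of $A$.

In general $\mathcal H^2(A,H)$ accounts only for isomorphisms that
stabilize $A$. Theorem~\ref{th:H4} shows that nothing is lost by this
restriction when $A=H_4$ and $H=k[G]$. We have not investigated the
following extension.

\smallskip
\textbf{Question.} \emph{For which Hopf algebras $A$ does
$\mathcal H^2(A,k[G])$ classify the bicrossed products $A\bowtie k[G]$
up to arbitrary Hopf algebra isomorphisms, for every group $G$?}

\end{document}
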